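# The NLS equation on compact metric graphs: the sharp regularity threshold and the critical ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear Schrödinger equation on compact metric graphs, for powers from cubic to mass-critical. It is locally well posed in $H^s$ for $s>1/4$ on every graph, and $1/4$ is the best exponent with this property. The threshold of an individual graph depends on the arithmetic of its edge lengths. For commensurable lengths the cubic equation is globally well posed in $L^2$. For Baire-generic lengths on any graph with $|E|\ge7$ edges, the flow is not uniformly continuous in $H^s$ when $0<s<\frac14-\frac3{|E|+9}$. The cause is that scattering at the vertices can cancel dispersion to high order. We also prove the conjecture of Cacciapuoti, Dovetta and Serra that mass-critical ground states are constant on graphs with a terminal edge or a cycle covering.

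## 1. Introduction

Let $\Gamma$ be a finite connected graph with edge set $E$. Loops and multiple edges are allowed, and vertices of degree two are suppressed. For $\ell\in(0,\infty)^E$, let $\mathcal G=\Gamma_\ell$ be the metric graph with edges $[0,\ell_e]$. Let $\Delta$ be its Kirchhoff Laplacian and put $\|u\|_{H^s}=\|(1-\Delta)^{s/2}u\|_2$. We consider

$$i\partial_tu+\Delta u+\sigma f(u)=0,\qquad f(u)=|u|^{p-2}u,\quad \sigma=\pm1,\quad 4\le p\le 6. \tag{1}$$

Call (1) *uniformly well posed in $H^s$* if for each $R$ there is $T>0$ such that the $H^1$ solutions with $\|u(0)\|_{H^s}\le R$ exist on $[0,T]$, and $u(0)\mapsto u$ is uniformly continuous on these data from $H^s$ to $C([0,T];H^s)$. Let $s_p(\mathcal G)$ be the infimum of such $s>0$.

### Previous results

**The Cauchy problem.** On the circle, Bourgain [B] proved that the cubic equation is globally well posed in $L^2$ and that the quintic equation is locally well posed for $s>0$. On compact manifolds, Burq, Gérard and Tzvetkov proved Strichartz estimates with loss of derivatives [BGT2], and found the threshold $1/4$ for the cubic equation on $S^2$ [BGT1, BGT3].

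On general graphs the known theory is in $H^1$ ([CFN], [CDS, §3.3], and the survey [KNP]). It rests on the embedding into $L^\infty$, which requires $s>1/2$. Dispersive estimates are known on special graphs with half-lines, such as stars and trees [ACFN, BI, GI]. To my knowledge, neither well-posedness below $H^{1/2}$ on general compact graphs nor any obstruction at positive regularity was known.

**Ground states.** For $p=6$ and $\sigma=1$, a ground state minimizes
$$\mathcal E(u)=\tfrac12\|u'\|_2^2-\tfrac16\|u\|_6^6$$
under the constraint $\|u\|_2^2=\mu$. Dovetta [D] proved that one exists if and only if $\mu\le\mu_{\mathcal G}$. Here $\mu_{\mathcal G}=\sqrt3\pi/4$ if $\mathcal G$ has a terminal edge, and $\mu_{\mathcal G}=\sqrt3\pi/2$ otherwise.

Cacciapuoti, Dovetta and Serra [CDS] proved that the constant function is a ground state for small mass. In their final remark they conjectured that it remains one up to $\mu_{\mathcal G}$ if $\mathcal G$ has a terminal edge or a cycle covering. They showed that this can fail for other graphs. See [DG] for recent work on uniqueness of ground states.

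### New results

Call $(q,r)$ *admissible* if $\frac2q+\frac1r=\frac12$ and $4\le q<\infty$.

**Theorem 1 (all graphs).** Let $\mathcal G$ be any compact metric graph.

(a) For admissible $(q,r)$ and $s>1/q$,
$$\|e^{it\Delta}u_0\|_{L^q([0,1];L^r)}\le C\|u_0\|_{H^s}. \tag{2}$$

(b) For $1/4<s\le1$ there is $q>4$ such that every $u_0$ with $\|u_0\|_{H^s}\le R$ generates a unique solution of (1) in $C([0,T];H^s)\cap L^q([0,T];L^\infty)$, with $T=T(R)$. The solution map is Lipschitz on this ball, and $H^1$ regularity persists.

The main result is that these exponents are optimal. Let
$$d=\#\{\text{vertices of degree one}\}+\text{first Betti number of }\Gamma .$$
If $d\ge4$, put $j=\lfloor d/2\rfloor+2$. For the star with three edges, put $j=4$. In both cases let
$$s_\Gamma=\frac14-\frac1{2j-1}\ \ge\ \frac3{28}.$$
Counting degrees gives $|E|\le3d-3$ for every graph except the circle. So every graph with at least seven edges has $d\ge4$ and $s_\Gamma\ge\frac14-\frac3{|E|+9}$.

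**Theorem 2 (sharpness).** Suppose that $d\ge4$ or that $\Gamma$ is the star with three edges.

(a) Let $(q,r)$ be admissible and $s<\frac1q(1-\frac2j)$. Then (2) fails on $\Gamma_\ell$ for a residual set of lengths $\ell$.

(b) Let $0<s<s_\Gamma$; if $p<6$, then $s=0$ is also allowed. For a residual set of $\ell$ and every $\delta>0$, there are $H^1$ solutions $u_n,\tilde u_n$ of (1) and times $t_n\to0^+$ such that
$$\|u_n(0)\|_{H^s},\ \|\tilde u_n(0)\|_{H^s}\le\delta,\qquad \|u_n(0)-\tilde u_n(0)\|_{H^s}\to0,$$
$$\inf_n\|u_n(t_n)-\tilde u_n(t_n)\|_{H^s}>0.$$

Consequently, for both signs and every $p\in[4,6]$,
$$\sup_{\mathcal G}s_p(\mathcal G)=\frac14 .$$

The restriction on the lengths cannot be dropped.

**Theorem 3 (commensurable lengths).** If all ratios $\ell_e/\ell_{e'}$ are rational, the cubic equation is globally well posed in $L^2(\mathcal G)$. Solutions are unique in $C_tL^2\cap L^4_{t,\mathrm{loc}}L^4$, and the flow is Lipschitz on bounded sets for bounded times.

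Finally, we prove the conjecture of [CDS].

**Theorem 4 (ground states).** Let $\mathcal G$ have total length $L$ and either a terminal edge or a cycle covering. For all $u\in H^1(\mathcal G)$,
$$\|u\|_6^6\le\frac{3}{\mu_{\mathcal G}^2}\|u\|_2^4\|u'\|_2^2+\frac{1}{L^2}\|u\|_2^6, \tag{3}$$
and both constants are optimal. For every $0<\mu\le\mu_{\mathcal G}$, the ground states are exactly the constants of modulus $\sqrt{\mu/L}$.

I do not determine $s_p$ exactly for a fixed graph with incommensurable lengths, and Theorem 2 makes no claim about Lebesgue-typical lengths.

**The mechanism behind Theorem 2.** If $\ell$ is at distance $\varepsilon$ from a rational vector, there are branches of eigenvalues $k_m^2$ with $k_m\approx N+\omega m+\kappa(\varepsilon m)$. When $N\sim\varepsilon^{-2}$, the term $2N\kappa(\varepsilon m)$ in $k_m^2$ competes with the dispersive term $\omega^2m^2$. We tune the lengths so that the nonlinear dependence on $m$ cancels up to order $j$. Wave packets of width nearly $N^{-1/2+1/j}$ then cross about $N$ vertices without spreading.

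## 2. Proof of Theorem 1

Constants in this section are uniform for $\ell$ in compact subsets of $(0,\infty)^E$.

### Linear estimates

We use the short time intervals of [BGT2]. Let $u_0$ have spectral support in $\sqrt{-\Delta}\le K$, where $K\ge1$, and put $u=e^{it\Delta}u_0$. We claim that
$$\|u\|_{L^4([0,1];L^\infty)}\lesssim K^{1/4}\|u_0\|_2. \tag{4}$$

First consider a star of half-lines. The mean of the components of a solution extends evenly to a free solution on $\mathbb R$. The deviations from the mean extend oddly. So the star inherits the $L^2\to L^4_tL^\infty_x$ Strichartz estimate of the line.

Now divide each edge of $\mathcal G$ into three. Take a smooth partition of unity $(\chi_v)$, constant near the vertices, with $\chi_v$ supported in the open star of $v$. Then $\chi_vu$ solves the Schrödinger equation on an infinite star with forcing $2\chi_v'u'+\chi_v''u$. The forcing has $L^2$ norm $O(K\|u_0\|_2)$. By Duhamel's formula, $\|u\|_{L^4(I;L^\infty)}\lesssim\|u_0\|_2$ whenever $|I|\le1/K$. Summing fourth powers proves (4).

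Hölder's inequality and conservation of the $L^2$ norm give the factor $K^{1/q}$ for admissible $(q,r)$. Dyadic summation proves (a). Interpolating (4) instead with $\|u\|_\infty\lesssim K^{1/2}\|u_0\|_2$ gives
$$\|e^{it\Delta}u_0\|_{L^q([0,1];L^\infty)}\lesssim\|u_0\|_{H^s}\qquad\left(q\ge4,\ s>\tfrac12-\tfrac1q\right). \tag{5}$$

### Nonlinear estimates

Put $D(a,b)=f(a+b)-f(a)$. If all arguments have modulus at most $K$, then
$$|D(a_1,b_1)-D(a_2,b_2)|\lesssim K^{p-2}|b_1-b_2|+K^{p-3}|b_2|\,|a_1-a_2|. \tag{6}$$

For $0<s<1$ we have $(-\Delta)^s=c_s\int_0^\infty(1-e^{t\Delta})t^{-1-s}\,dt$. The heat kernel is symmetric and nonnegative, and $e^{t\Delta}1=1$. Hence
$$\|(-\Delta)^{s/2}u\|_2^2=\iint J_s(x,y)|u(x)-u(y)|^2\,dx\,dy$$
with $J_s\ge0$. By (6), or by the chain rule if $s=1$,
$$\|f(v+w)-f(v)\|_{H^s}\lesssim K^{p-2}\|w\|_{H^s}+K^{p-3}\|w\|_\infty\|v\|_{H^s}, \tag{7}$$
where $K=\|v\|_\infty+\|w\|_\infty$.

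Given $s>1/4$, choose $q>4$ as in (5), and let $\mathcal Z=C([0,T];H^s)\cap L^q([0,T];L^\infty)$. By (5) and Minkowski's inequality, the Duhamel operator maps $L^1_tH^s$ to $\mathcal Z$. By (7),
$$\|f(u)-f(v)\|_{L^1_tH^s}\lesssim T^{1-(p-2)/q}(\|u\|_{\mathcal Z}+\|v\|_{\mathcal Z})^{p-2}\|u-v\|_{\mathcal Z}.$$
Since $p-2<q$, the contraction principle gives existence, uniqueness and Lipschitz dependence.

Finally, (7) with $v=0$ and $s=1$, together with Gronwall's inequality, gives:

$(*)$ An $H^1$ solution continues as long as $\int\|u\|_\infty^{p-2}dt$ stays finite.

This proves persistence of regularity. ∎

## 3. Proof of Theorem 3

Choose $\omega>0$ with $\omega\ell\in2\pi\mathbb Z^E$. An eigenfunction $\phi$ with eigenvalue $k^2>0$ equals $A_e^+e^{ikx}+A_e^-e^{-ikx}$ on the edge $e$, with $|A_e^\pm|\lesssim\|\phi\|_2$. The vertex conditions depend on $k$ only through the numbers $e^{ik\ell_e}$. Hence the frequencies $k$ lie in finitely many progressions $k_*+\omega\mathbb Z$.

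On each edge, $e^{it\Delta}u_0$ is therefore a sum of boundedly many terms
$$e^{\pm ik_*x-ik_*^2t}\,g(t,\pm x-2k_*t),$$
where $g$ is a free solution on the circle of length $2\pi/\omega$ and $\|g(0)\|_2\lesssim\|u_0\|_2$. Apply Bourgain's embedding $X^{0,3/8}\subset L^4_{t,x}$ [B] to $g$ times a smooth cutoff at time scale $T\le1$. This gives
$$\|e^{it\Delta}u_0\|_{L^4([0,T]\times\mathcal G)}\lesssim T^{1/8}\|u_0\|_2 .$$

By duality and the Christ–Kiselev lemma [CK], the Duhamel operator maps $L^{4/3}_{t,x}$ to $L^4_{t,x}$ with norm $O(T^{1/4})$, and to $C_tL^2$ with norm $O(T^{1/8})$. Contraction in $L^4_{t,x}$ yields a unique local solution and a Lipschitz flow, on a time depending only on $\|u_0\|_2$.

The $H^1$ solutions of the cubic equation are global and conserve mass ([CDS, §3.3]; for $\sigma=-1$ the conserved energy and mass control the $H^1$ norm directly). By density, $L^2$ solutions conserve mass too, and the local result can be iterated. ∎

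## 4. Eigenvalues almost in arithmetic progression

Let $\Gamma$ be as in Theorem 2. Fix a positive vector $\ell^0\in\mathbb Q^E$ and $\omega>0$ with $\omega\ell^0\in2\pi\mathbb Z^E$. Constants may depend on $\Gamma,\ell^0,\omega$. Write $h=N^{-1/2}$ and $\langle m\rangle=1+|m|$.

**Proposition 5.** There is $c_0>0$ with the following property. For every large $N\in\omega\mathbb N$ there are a number $c\in[N,3N]$ and a nonempty open set $B_N$ of lengths, all within $O(h)$ of $\ell^0$. For each $\ell\in B_N$, the graph $\Gamma_\ell$ has orthonormal eigenfunctions
$$\phi_m|_e=\sum_\pm A^\pm_{m,e}e^{\pm ik_mx},\qquad |m|\le m_0:=c_0N^{1/2},$$
such that, uniformly in $N,\ell,m$:

1. $|k_m^2-\Omega_m|\lesssim N(h\langle m\rangle)^j$, where $\Omega_m=N^2+c\omega m$;
2. $|k_m-N-\omega m|+|A_m-A_0|\lesssim h\langle m\rangle$, and $|A_0|\sim1$;
3. $k_m^2$ is a simple eigenvalue, at distance $\gtrsim N$ from the rest of the spectrum.

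*Proof.* **Step 1: the secular function.** We use the scattering description of the spectrum [BK, §2.1] and the torus of phases of Barra and Gaspard [BG]. Write
$$\phi|_e=\mathbf a_ee^{ikx}+\mathbf a_{\bar e}e^{ik(\ell_e-x)}.$$
For $k>0$ the vertex conditions are equivalent to $\mathsf U(k\ell)\mathbf a=\mathbf a$. Here $\mathsf U(\theta)=S\operatorname{diag}(e^{i\theta_e})$ acts on $\mathbb C^{2|E|}$, $\theta_{\bar e}=\theta_e$, and $S$ is a unitary matrix depending only on $\Gamma$.

Call $\theta^*\in\mathbb R^E$ *regular* if $1$ is a simple eigenvalue of $\mathsf U(\theta^*)$. On a small ball about such a point, this eigenvalue continues analytically as $e^{i\Phi(\theta)}$, with $\Phi(\theta^*)=0$ and a smooth unit eigenvector $\mathbf a(\theta)$. The other eigenvalues stay away from $1$. First-order perturbation theory gives
$$\partial_{\theta_e}\Phi=|\mathbf a_e|^2+|\mathbf a_{\bar e}|^2,\qquad\text{so}\qquad \ell\cdot\nabla\Phi\ge\min_e\ell_e. \tag{8}$$

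**Step 2: a line segment of regular points.** Choose a spanning tree. Let $E_1$ be the set of terminal edges and $E_2$ the set of edges outside the tree, so that $|E_1|+|E_2|=d$. The other edges form a tree $T_0$ on the vertices of degree greater than one.

Put $\beta_e=1$ on $E_1$ and $\beta_e=2$ on $E_2$. Consider the phases
$$\theta_e=0\ \text{ on }T_0,\qquad\theta_e=\beta_ey_e\ \text{ on }E_1\cup E_2,$$
where $|y_e|<\pi/2$, and $y_e\ne0$ on $E_2$. We claim that $\theta$ is regular if
$$\sum_{e\in E_1\cup E_2}\beta_e\tan y_e=0. \tag{9}$$

Since the phases vanish on $T_0$, a solution of the vertex conditions takes one value $C$ at all vertices of $T_0$. Orient terminal edges towards their tips, and write $\phi|_e=C\cos kx+t_e\sin kx$.

- On $E_1$, the Neumann condition at the tip is equivalent to $t_e=C\tan y_e$.
- On $E_2$, continuity is equivalent to $t_e=C\tan y_e$. The outgoing derivative is then $kt_e$ at both ends.
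- On $T_0$, the outgoing derivatives at the two ends are $kt_e$ and $-kt_e$.

Kirchhoff's conditions now prescribe the divergence of the flow $(t_e)$ on the tree $T_0$. By (9) the prescribed divergences sum to zero, so there is exactly one such flow. The solution is therefore determined by $C$, which proves the claim.

Taking $C=1$ in (8) gives
$$\partial_{\theta_e}\Phi=w_e:=\frac{1+t_e^2}{\sum_{e'}(1+t_{e'}^2)},$$
where each $t_e$ is a fixed linear combination of the numbers $\tan y_{e'}$.

Choose $j-3$ disjoint pairs of edges, each contained in $E_1$ or in $E_2$. This is possible because, among any three edges of $E_1\cup E_2$, two have the same type. On the $\nu$-th pair set $y_e=\nu\zeta$ and $y_{e'}=-\nu\zeta$, where $0<\zeta<\pi/(2j)$.

If $d\ge4$, two or three edges of $E_1\cup E_2$ remain. Give them constant nonzero values $y_e$ such that (9) holds. For the three-edge star, put $y_e=0$ on the remaining edge. We obtain a segment $\theta^0+\zeta v^*$ of regular points.

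The functions $w_e(\zeta)$ are meromorphic and $\pi$-periodic. Up to constant factors, their numerators include $\sec^2(\nu\zeta)$ for $\nu=0,\dots,j-3$. These are linearly independent, as their first positive poles show. Hence
$$n:=\dim\operatorname{span}\{w_e\}\ge j-2\ge2.$$

Let $W=\sum_e\ell_e^0w_e$. Choose a basis $w_{e_1},\dots,w_{e_n}$ of this span, with $w_{e_1}$ not proportional to $W$. The functions
$$w_{e_1},\ \dots,\ w_{e_n},\ \zeta W,\ \zeta w_{e_1} \tag{10}$$
are linearly independent, since $P+\zeta Q=0$ with $P,Q$ periodic forces $P=Q=0$. They are analytic on the segment. We can therefore fix $\zeta^*$ at which both their Wronskian and the Wronskian of the first $n+1$ of them are nonzero. Let $\theta^*=\theta^0+\zeta^*v^*$, and let $\Phi$ be as in Step 1.

**Step 3: cancelling the dispersion.** Write $\sqrt{1+2y}=1+y-y^2g(y)$, with $g$ analytic near $0$. For parameters $\tau\in\mathbb R^n$, $v\in\mathbb R^E$ and $a,b,\varepsilon\in\mathbb R$, define
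$$\theta=\theta^*+\sum_{\nu=1}^n\tau_\nu\mathbf e_{e_\nu},\qquad \bar\ell=\ell^0+\frac{\varepsilon v}{\omega}+b\varepsilon^2\theta,$$
$$\kappa(z)=az-b(\omega+\varepsilon a)^2z^2\,g\big((\omega+\varepsilon a)b\varepsilon z\big),$$
$$\Theta(z)=\theta+zv+\omega b\varepsilon z\theta+\kappa(z)\bar\ell,\qquad \Psi(z)=\Phi(\Theta(z)).$$
Here $\mathbf e_e$ are the coordinate vectors of $\mathbb R^E$.

These definitions are made for the following identity. Suppose that
$$N=\frac1{b\varepsilon^2}\in\omega\mathbb N,\qquad v\in2\pi\omega b\varepsilon\,\mathbb Z^E. \tag{11}$$
Put $c=2N(1+\varepsilon a/\omega)$ and $\tilde k_m=\sqrt{N^2+c\omega m}$. Then $\tilde k_m=N+\omega m+\kappa(\varepsilon m)$. Modulo $2\pi\mathbb Z^E$ we have
$$N\bar\ell\equiv\theta,\qquad \omega m\bar\ell\equiv\varepsilon mv+\omega b\varepsilon^2m\theta.$$
Therefore
$$\tilde k_m\bar\ell\equiv\Theta(\varepsilon m)\pmod{2\pi\mathbb Z^E}. \tag{12}$$

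The function $\Psi$ is analytic in $z$ and the parameters near $z=0$ and $(\tau,a,v,b,\varepsilon)=(0,0,v^*,0,0)$. At these parameter values $\Psi$ vanishes identically, and
$$\partial_{\tau_\nu}\Psi=w_{e_\nu}(\zeta^*+z),\qquad\partial_a\Psi=zW(\zeta^*+z),\qquad\partial_{v_{e_1}}\Psi=zw_{e_1}(\zeta^*+z).$$

Let $J_\nu=\partial_z^\nu\Psi(0)$. Consider the Jacobian of $(J_0,\dots,J_n)$ with respect to $(\tau,a)$, and that of $(J_0,\dots,J_{n+1})$ with respect to $(\tau,a,v_{e_1})$. After column operations they are the two nonzero Wronskians from (10). The implicit function theorem gives:

- analytic functions $\tau(v,b,\varepsilon)$ and $a(v,b,\varepsilon)$ near $(v^*,0,0)$ for which $J_0=\dots=J_n=0$;
- for each small $b$, a vector $v^b$ such that, with these functions substituted, $J_{n+1}$ vanishes at $(v^b,b,0)$. Moreover $v^b\to v^*$ as $b\to0$.

Fix a small $b>0$. For large $N\in\omega\mathbb N$, let $\varepsilon=(bN)^{-1/2}\sim h$. Choose $v$ in the lattice (11) with $|v-v^b|\lesssim\varepsilon$, and use the corresponding $\tau$ and $a$. Then $J_0=\dots=J_n=0$ and $J_{n+1}=O(\varepsilon)$. If $c_0$ is small, Taylor's formula gives
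$$|\Psi(\varepsilon m)|\lesssim\varepsilon|\varepsilon m|^{n+1}+|\varepsilon m|^{n+2}\lesssim(h\langle m\rangle)^j\qquad(|m|\le m_0).$$

**Step 4: the true eigenvalues.** Let $B_N$ be the open ball of radius $N^{-j-1}$ about $\bar\ell$. For $\ell\in B_N$ put
$$\Theta_m=\Theta(\varepsilon m)+\tilde k_m(\ell-\bar\ell).$$
By (12), $\Theta_m\equiv\tilde k_m\ell$. Also $|\Phi(\Theta_m)|\lesssim(h\langle m\rangle)^j$.

Since $b$ and $c_0$ are small, $\rho\mapsto\Phi(\Theta_m+\rho\ell)$ is defined on a fixed interval $[-\rho_0,\rho_0]$. By (8), after decreasing $c_0$, it has exactly one zero $\rho_m$ there, with $|\rho_m|\lesssim(h\langle m\rangle)^j$ and $|\rho_m|\le\rho_0/2$. Thus $k_m=\tilde k_m+\rho_m$ satisfies properties 1 and 3. Since $\kappa(z)=O(|z|)$, it also satisfies the bound on $k_m$ in property 2. For small $c_0$ the $k_m$ are distinct, so their eigenfunctions are orthogonal.

Before normalization, the amplitudes are the smooth functions $\mathbf a_e(\theta)$ and $e^{i\theta_e}\mathbf a_{\bar e}(\theta)$, evaluated at $\Theta_m+\rho_m\ell$. This point differs by $O(h\langle m\rangle)$ from the one with $m=0$. The squared $L^2$ norm of the eigenfunction is
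$$\sum_e\ell_e(|\mathbf a_e|^2+|\mathbf a_{\bar e}|^2)+O(1/N)\sim1.$$
Normalizing gives the rest of property 2. ∎

## 5. Proof of Theorem 2

Throughout, $\ell\in B_N$, and all estimates are uniform in $N$ and $\ell$.

### 5.1 Wave packets

Let $M=N^\alpha$ with fixed $0<\alpha<1/2$. A *profile of amplitude $\lambda$* is a $2\pi/\omega$-periodic function $F(y)=\sum_m\hat F_me^{i\omega my}$ that equals $\lambda H(My)$ on $[-\pi/\omega,\pi/\omega]$. Here $H$ is supported in $[-1,1]$ and ranges over a bounded subset of $C^\infty$. For every $\nu\ge0$,
$$\sum_m\langle m\rangle^\nu|\hat F_m|\lesssim\lambda M^\nu,\qquad\Big(\sum_m\langle m\rangle^{2\nu}|\hat F_m|^2\Big)^{1/2}\lesssim\lambda M^{\nu-1/2}. \tag{13}$$
Since $m_0/M$ grows like a power of $N$, the modes $|m|>m_0$ contribute $O(\lambda N^{-K})$ to these sums, for every $K$.

For a vector $B=(B_e^\pm)$, define $\psi_m^B|_e=\sum_\pm B_e^\pm e^{\pm i(N+\omega m)x}$. Put
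$$\mathcal T_tF=\sum_{|m|\le m_0}\hat F_me^{-i\Omega_mt}\phi_m,\qquad \mathcal S_t^BF=\sum_{m\in\mathbb Z}\hat F_me^{-i\Omega_mt}\psi^B_m .$$
Because $\Omega_m$ is affine in $m$,
$$\mathcal S^B_tF|_e=e^{-iN^2t}\sum_\pm B_e^\pm e^{\pm iNx}F(\pm x-ct). \tag{14}$$

Let $\|u\|_X=\|u\|_2+N^{-1}\|u'\|_2$. The derivative is taken edge by edge, and no continuity at the vertices is required. Note that $\|\sum c_m\phi_m\|_X\lesssim\|(c_m)\|_{\ell^2}$. With $A=A_0$, we claim that
$$\|\mathcal T_tF-\mathcal S^A_tF\|_X\lesssim\lambda M^{-1/2}\,hM. \tag{15}$$

By property 2, on each edge
$$\phi_m-\psi_m^A=\sum_\pm g_m^\pm(x)e^{\pm i(N+\omega m)x},\qquad\|g_m^\pm\|_{C^2}\lesssim h\langle m\rangle.$$
Write $g_m(x)=g_m(0)+\int_0^xg_m'$. Minkowski's inequality and Parseval's identity give
$$\Big\|\sum_m c_mg_me^{\pm i\omega mx}\Big\|_{L^2(0,\ell_e)}^2\lesssim\sum_m|c_m|^2\|g_m\|_{C^1}^2 .$$
Apply this to the difference in (15) and to its derivative, and use (13). This proves (15).

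### 5.2 Failure of the Strichartz estimates

Let $\chi(y)=e^{-1/(1-y^2)}$ for $|y|<1$, and $\chi(y)=0$ otherwise. All positive powers of $\chi$ are smooth.

Choose $0<\alpha<\frac12-\frac1j$ with $2\alpha/q>s$. Let $F$ be the profile $\chi(My)$ and let $u_0=\mathcal T_0F$, so that $\|u_0\|_2\sim M^{-1/2}$. By property 1, (13) and (15),
$$\sup_{0\le t\le1}\|e^{it\Delta}u_0-\mathcal S_t^AF\|_2\lesssim\big(N(hM)^j+hM\big)\|u_0\|_2=o(\|u_0\|_2).$$

By (14), the support of $\mathcal S^A_tF$ has measure $O(1/M)$. It carries all but a fraction $o(1)$ of the mass of $e^{it\Delta}u_0$. Hölder's inequality on this support gives, for every $t\in[0,1]$,
$$\|e^{it\Delta}u_0\|_r\gtrsim M^{2/q}\|u_0\|_2\gtrsim N^{2\alpha/q-s}\|u_0\|_{H^s}.$$

So for any $K$, inequality (2) with $C=K$ fails throughout $B_N$ once $N$ is large. The open sets $B_N$ accumulate at $\ell^0$, and the rational vectors $\ell^0$ are dense. Hence (2) with $C=K$ fails on a dense open set of lengths. Intersecting over $K\in\mathbb N$ proves (a).

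### 5.3 Nonlinear wave packets

Let $s$ be as in (b), and set
$$\vartheta=s/s_\Gamma\in[0,1),\qquad\alpha=2s+\tfrac14(1-\vartheta)\in(0,\tfrac12).$$
Take
$$\lambda\sim M^{1/2}N^{-s}=N^{(1-\vartheta)/8},\qquad T\sim\lambda^{2-p},$$
with arbitrary fixed constants of comparability, on which later constants may depend. Then $T\to0$, $\lambda^{p-2}\lesssim N^{1/2}$ and $cT\to\infty$. Put
$$\eta=M^{-1}+hM+TN(hM)^j .$$

The three terms of $N^{1/4-s}\eta$ are comparable to powers of $N$ with exponents
$$\vartheta\left(\tfrac14-3s_\Gamma\right),\qquad-\vartheta\left(\tfrac14-s_\Gamma\right),\qquad\tfrac18(1-\vartheta)(12-p-2j).$$
All three are nonpositive, because $s_\Gamma>1/12$, $p\ge4$ and $j\ge4$. If $p=6$ then $\vartheta>0$, and all three are negative. Therefore
$$N^{-s}\eta\lesssim N^{-1/4},\qquad T^{(6-p)/4}\big(N^{1/4-s}\eta\big)^{p-2}\to0. \tag{16}$$

Let $B_e^\pm=f(A_e^\pm)$ and $\gamma=\sum_{e,\pm}\ell_e|A_e^\pm|^p\sim1$. Define the periodic function $F$ by
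$$F(t,y)=\lambda\chi(My)\exp\big(i\sigma\gamma t\lambda^{p-2}\chi(My)^{p-2}\big),\qquad |y|\le\pi/\omega,$$
and put $G=f(F)$ and $U(t)=\mathcal T_tF(t)$. Then $i\partial_tF=-\sigma\gamma G$. For $0\le t\le T$, the functions $F$, $G$ and $\partial_tG$ are profiles of amplitudes $\lambda$, $\lambda^{p-1}$ and $\lambda^{2p-3}$.

**Lemma 6.** For large $N$, the $H^1$ solution of (1) with $u(0)=U(0)$ exists on $[0,T]$, and
$$\sup_{0\le t\le T}\|u(t)-U(t)\|_2\lesssim N^{-1/4}.$$

*Proof.* **Step 1: a norm that ignores the vertices.** Put
$$\|u\|_Y=\|u\|_2+N^{-1/3}\|u\|_{H^{1/3}} .$$
The group $e^{it\Delta}$ preserves this norm. We have
$$\bigoplus_eH_0^1(0,\ell_e)\subset H^1(\mathcal G)\subset\bigoplus_eH^1(0,\ell_e).$$
Below order $1/2$, the two outer spaces have the same interpolation spaces with $L^2$ [LM, Ch. 1, §11]. Hence $H^{1/3}(\mathcal G)=\bigoplus_eH^{1/3}(0,\ell_e)$, with uniformly equivalent norms.

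Interpolation on each edge gives the first two bounds below. The third follows by summing (4) over $K=N,2N,4N,\dots$:
$$\|u\|_Y\lesssim\|u\|_X,\qquad\|u\|_\infty\lesssim N^{1/2}\|u\|_X,\qquad\|e^{it\Delta}u\|_{L^4([0,1];L^\infty)}\lesssim N^{1/4}\|u\|_Y. \tag{17}$$

If $\|v\|_\infty+N^{-1}\|v'\|_\infty\lesssim\lambda$ on every edge, then
$$\|f(v+w)-f(v)\|_Y\lesssim(\lambda+\|w\|_\infty)^{p-2}\|w\|_Y. \tag{18}$$
To see this, insert (6) in the Gagliardo seminorm of each edge and use
$$\int\frac{|v(x)-v(y)|^2}{|x-y|^{5/3}}\,dx\lesssim\lambda^2N^{2/3}.$$
By (13), inequality (18) applies with $v=U$.

**Step 2: removing the nonresonant part of the nonlinearity.** From now on, sums run over $|m|\le m_0$. By property 2,
$$\gamma_m:=\langle\psi_m^B,\phi_m\rangle=\gamma+O(h\langle m\rangle).$$
Let $\psi_m^\perp=\psi_m^B-\gamma_m\phi_m$, and let $Z_m\perp\phi_m$ solve $(-\Delta-k_m^2)Z_m=\psi_m^\perp$. Property 3 gives $\|Z_m\|_2\lesssim1/N$. Also
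$$\|Z_m'\|_2^2=k_m^2\|Z_m\|_2^2+\langle\psi_m^\perp,Z_m\rangle\lesssim1.$$
So $\|Z_m\|_X\lesssim1/N$. Define the corrector
$$V=\sigma\sum\hat G_me^{-i\Omega_mt}Z_m .$$
By (13), (17) and $\lambda^{p-2}\lesssim N^{1/2}$,
$$\|V\|_X\lesssim\lambda^{p-1}/N\lesssim h\lambda\lesssim N^{-s}hM,\qquad\|V\|_\infty\lesssim\lambda. \tag{19}$$

**Step 3: the residual.** Let $R=(i\partial_t+\Delta)(U+V)+\sigma f(U)$. Direct computation gives $R=R_1+\sigma(R_2+R_3+R_4+R_5)$, where
$$\begin{aligned}
R_1&=\sum(\Omega_m-k_m^2)\hat F_me^{-i\Omega_mt}\phi_m,\\
R_2&=\sum\big(i\partial_t\hat G_m+(\Omega_m-k_m^2)\hat G_m\big)e^{-i\Omega_mt}Z_m,\\
R_3&=f(U)-f(\mathcal S^A_tF),\\
R_4&=f(\mathcal S^A_tF)-\mathcal S^B_tG,\\
R_5&=\mathcal S_t^BG-\sum\hat G_me^{-i\Omega_mt}(\psi_m^\perp+\gamma\phi_m).
\end{aligned}$$

By property 1, (13), and the computation in (19),
$$\|R_1\|_X\lesssim N^{-s}N(hM)^j,\qquad\|R_2\|_X\lesssim N^{-s}hM\big(\lambda^{p-2}+N(hM)^j\big).$$

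The term $R_3$ is controlled by (15) and (18). Up to the negligible modes $|m|>m_0$, the term $R_5$ equals $\sum(\gamma_m-\gamma)\hat G_me^{-i\Omega_mt}\phi_m$. Hence
$$\|R_3\|_Y+\|R_5\|_Y\lesssim\lambda^{p-2}N^{-s}hM .$$

Since $f(zz')=f(z)f(z')$, the term $R_4$ vanishes whenever the two summands in (14) have disjoint supports. The supports can meet only when $2ct$ is within $2/M$ of $(2\pi/\omega)\mathbb Z$. As $cT\gtrsim1$, such times in $[0,T]$ have measure $O(T/M)$. At these times, the chain rule gives $\|R_4\|_X\lesssim\lambda^{p-2}N^{-s}$.

Since $T\lambda^{p-2}\sim1$, these bounds together give
$$\|R\|_{L^1([0,T];Y)}\lesssim N^{-s}\eta. \tag{20}$$

**Step 4: stability.** The function $\xi=u-U-V$ satisfies
$$(i\partial_t+\Delta)\xi=Q:=-\sigma\big(f(u)-f(U)\big)-R,\qquad\xi(0)=-V(0).$$
By (18) and (19),
$$\|Q\|_Y\lesssim\big(\lambda^{p-2}+\|\xi\|_\infty^{p-2}\big)\big(\|\xi\|_Y+N^{-s}\eta\big)+\|R\|_Y .$$

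Suppose that $u$ exists on $[0,T']$, with $T'\le T$, and that $\int_0^{T'}\|\xi\|_\infty^{p-2}dt\le1$. On this interval, Gronwall's inequality and (20) give
$$\|\xi\|_{L^\infty_tY}+\|Q\|_{L^1_tY}\lesssim N^{-s}\eta .$$
By (17) and Duhamel's formula, $\|\xi\|_{L^4_tL^\infty}\lesssim N^{1/4-s}\eta$. Hölder's inequality and (16) now give
$$\int_0^{T'}\|\xi\|_\infty^{p-2}dt\lesssim T^{(6-p)/4}\big(N^{1/4-s}\eta\big)^{p-2}=o(1).$$
A continuity argument and $(*)$ allow us to take $T'=T$. Finally,
$$\|u-U\|_2\le\|\xi\|_2+\|V\|_2\lesssim N^{-s}\eta\lesssim N^{-1/4}.\qquad∎$$

### 5.4 Failure of uniform continuity

We finish with the phase-decoherence argument of [BGT1, CCT]. Fix $\delta,\nu\in\{1,\frac12,\frac13,\dots\}$. Choose $\lambda$ so that $N^s\|U(0)\|_2=\delta$. By Parseval's identity, $\lambda\sim M^{1/2}N^{-s}$.

Let $\tilde F,\tilde U,\tilde u$ correspond to $\tilde\lambda=(1+\nu)\lambda$, and define $t_*$ by
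$$\gamma t_*\big(\tilde\lambda^{p-2}-\lambda^{p-2}\big)=1 .$$
Lemma 6 applies to both solutions with $T=t_*$. Pointwise,
$$|\tilde F(t_*,y)-F(t_*,y)|\ge\lambda\chi(My)\sin\big(\chi(My)^{p-2}\big).$$
By Parseval's identity,
$$N^s\|\tilde U(t_*)-U(t_*)\|_2\ge c_p\delta-o(1),\qquad c_p=\frac{\|\chi\sin(\chi^{p-2})\|_2}{\|\chi\|_2}>0 .$$
The constant $c_p$ depends only on $p$.

On the span of the $\phi_m$ we have $\|\cdot\|_{H^s}=(1+o(1))N^s\|\cdot\|_2$. Projection onto this span does not increase the $H^s$ norm. Moreover, the error in Lemma 6 is $o(N^{-s})$. Hence, for all large $N$ and all $\ell\in B_N$,
$$\begin{gathered}
\|u(0)\|_{H^s},\ \|\tilde u(0)\|_{H^s}\le3\delta,\qquad\|u(0)-\tilde u(0)\|_{H^s}\le2\nu\delta,\\
0<t_*\le\nu,\qquad\|u(t_*)-\tilde u(t_*)\|_{H^s}\ge c_p\delta/2 .
\end{gathered}\tag{21}$$

Statement (21) does not involve $\ell^0$. Take the union of these sets $B_N$ over all rational $\ell^0$ and all sufficiently large $N$. This is a dense open set of lengths on which solutions satisfying (21) exist. The intersection over the countably many pairs $(\delta,\nu)$ is residual. On it, letting $\nu\to0$ with $\delta$ fixed proves (b).

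Since $s_\Gamma\to1/4$ as $d\to\infty$, Theorem 1 now gives $\sup_{\mathcal G}s_p(\mathcal G)=1/4$. ∎

## 6. Proof of Theorem 4

We use an inequality of Exner, Harrell and Loss [EHL]; see also [DELL]. It is a form of the planar Blaschke–Santaló inequality. For every positive $2\pi$-periodic $g\in H^1$, with $\langle\cdot\rangle$ now denoting the average,
$$\langle g^2\rangle\le4\langle g'^2\rangle+\langle g^{-2}\rangle^{-1}. \tag{22}$$
By even reflection, (22) holds for every positive $g\in H^1(0,\pi)$.

Let $v\in H^1(0,L)$ be positive, with $\int v^2=\mu$. We take the mass as the independent variable, a device used by Benguria and Loss [BL]:
$$\theta=\frac\pi\mu\int_0^xv^2\in[0,\pi],\qquad g(\theta)=v(x)^2 .$$
Then
$$\langle g^2\rangle=\frac1\mu\int v^6,\qquad\langle g'^2\rangle=\frac{4\mu}{\pi^2}\int v'^2,\qquad\langle g^{-2}\rangle=\frac1\mu\int v^{-2}.$$
So (22) becomes
$$\int v^6\le\frac{16\mu^2}{\pi^2}\int v'^2+\frac{\mu^2}{\int v^{-2}}. \tag{23}$$
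Applying this to $v+\varepsilon$ and letting $\varepsilon\downarrow0$ extends it to $v\ge0$, with the convention $1/\infty=0$.

Let $u\in H^1(\mathcal G)$ have mass $\mu>0$, and let $v$ be the decreasing rearrangement of $|u|$ on $[0,L]$. We use the Pólya–Szegő inequality on graphs [AST, Prop. 3.1]. For $n\in\{1,2\}$ it gives $\int v'^2\le n^{-2}\|u'\|_2^2$, provided almost every value in the range of $|u|$ is taken at least $n$ times.

We can always take $n=1$. If $\mathcal G$ has a cycle covering, we can take $n=2$. Indeed, if an intermediate value were taken only at one interior point of an edge, removing that point would disconnect $\mathcal G$. This is impossible when the edge lies on a cycle.

In both cases of the theorem, $16/(n^2\pi^2)=3/\mu_{\mathcal G}^2$. Equimeasurability and (23) therefore give
$$\|u\|_6^6\le\frac{3\mu^2}{\mu_{\mathcal G}^2}\|u'\|_2^2+\frac{\mu^2}{\int_{\mathcal G}|u|^{-2}}. \tag{24}$$
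By Cauchy–Schwarz, $L^2\le\mu\int|u|^{-2}$, with equality only if $|u|$ is constant. This proves (3), with strict inequality unless $|u|$ is constant.

Writing $\kappa_\mu=\sqrt{\mu/L}$, inequality (3) says that
$$\mathcal E(u)-\mathcal E(\kappa_\mu)\ge\frac12\Big(1-\frac{\mu^2}{\mu_{\mathcal G}^2}\Big)\|u'\|_2^2. \tag{25}$$
Hence $\kappa_\mu$ is a ground state for every $\mu\le\mu_{\mathcal G}$, and every ground state $u$ has constant modulus. For such $u$ we have $\mathcal E(u)=\mathcal E(\kappa_\mu)+\frac12\|u'\|_2^2$, so $u'=0$.

Constant functions show that $L^{-2}$ is optimal in (3). The other constant is optimal because $\mathcal E$ is unbounded below at every mass $\mu>\mu_{\mathcal G}$ [D]. ∎

**A global stability estimate.** Hölder's inequality gives $\mathcal E(u)-\mathcal E(\kappa_\mu)\le\frac12\|u'\|_2^2$. Combine this with (25) and conservation of energy. On the graphs of Theorem 4, every $H^1$ solution of the focusing quintic equation with mass $\mu<\mu_{\mathcal G}$ then satisfies
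$$\sup_{t\in\mathbb R}\|u'(t)\|_2^2\le\frac{\|u'(0)\|_2^2}{1-\mu^2/\mu_{\mathcal G}^2}.$$
In this range of masses, this makes the orbital stability proved in [CDS] explicit, with no closeness assumption on the data.
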